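\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}

\title{Averages of elliptic curve constants\\ over arbitrary product sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show unconditionally that the Lang--Trotter, Koblitz and cyclicity constants of $y^2=x^3+ax+b$ concentrate at their average values when $a$ and $b$ run over arbitrary sets of rational numbers, provided that the sizes of these sets exceed a fixed power of the logarithm of their height. For boxes, we find the asymptotic contribution of the Serre curves to the moments. It is governed by pure cubic fields, and it changes its nature for moments of small order.
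\end{abstract}

\section{Introduction}

Fix an integer $r$ and an elliptic curve $E$ over $\Q$. Among the good primes $p\le x$, let $\pi_{E,r}(x)$ count those with Frobenius trace $r$, let $\pi_{E,\rm prime}(x)$ count those for which $E(\F_p)$ has prime order, and let $\pi_{E,\rm cyclic}(x)$ count those for which it is cyclic.

\begin{conjecture}[Lang--Trotter, Koblitz--Zywina, Serre]
As $x\to\infty$,
\begin{gather*}
\pi_{E,r}(x)\sim C_{E,r}\frac{\sqrt x}{\log x},\qquad
\pi_{E,\rm prime}(x)\sim C_{E,\rm prime}\frac{x}{\log^2x},\\
\pi_{E,\rm cyclic}(x)\sim C_{E,\rm cyclic}\frac{x}{\log x},
\end{gather*}
where $r\ne0$ if $E$ has complex multiplication (CM).
\end{conjecture}

Write $E_{a,b}$ for $y^2=x^3+ax+b$. For finite sets $\mc A,\mc B\subset\Q$, let $\mc C(\mc A,\mc B)$ be the set of nonsingular equations $E_{a,b}$ with $a\in\mc A$ and $b\in\mc B$. For $A,B\ge2$, the \emph{box} $\mc C(A,B)$ is the case of the integers $|a|\le A$, $|b|\le B$. The three asymptotics hold on average over large boxes \cite{fm,dp,bcd,bs}, with constants $C_r$, $C_{\rm prime}$ and $C_{\rm cyclic}$.

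\begin{notation}
The pair $(C_E,C)$ stands for $(C_{E,r},C_r)$, $(C_{E,\rm prime},C_{\rm prime})$ or $(C_{E,\rm cyclic},C_{\rm cyclic})$. We put $C_{E,0}=C_0$ for CM curves, which removes them from our sums when $r=0$. Implied constants may depend on $r$, $k$ and $\ve$.
\end{notation}

Serre asked whether the mod $\ell$ representation of a non-CM curve over $\Q$ is surjective once $\ell$ exceeds an absolute constant. Assuming that it is, Jones \cite{jones} proved for $\mc C=\mc C(A,B)$ and positive integers $k$ that
\begin{equation}\label{jones}
\frac1{|\mc C|}\sum_{E\in\mc C}|C_E-C|^k\ll
\left(\frac{\log B\log^7A}{B}\right)^{\frac k{k+1}}+\frac{\log^\gamma\min\{A,B\}}{\sqrt{\min\{A,B\}}}
\end{equation}
for some $\gamma$. (We quote the journal version.) Lee, Mayle and Wang \cite{lmw} obtained unconditional bounds of similar shape for the cyclicity and Koblitz constants, and other constants are treated in \cite{bell}. These arguments rest on the large sieve, as in \cite{duke,jonessc}, and so on the equidistribution of the coefficients in residue classes.

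Our main theorem needs neither a hypothesis on Serre's question nor any structure in the sets of coefficients.

\begin{theorem}\label{main}
Let $\mc A$ and $\mc B$ be any sets of rational numbers of height at most $H$, where $H\ge3$, and suppose that $\mc C=\mc C(\mc A,\mc B)$ is nonempty. For every $k\ge1$,
\[
\frac1{|\mc C|}\sum_{E\in\mc C}|C_E-C|^k\ll\frac{(\log H)^{3k+9}}{\sqrt{\min\{|\mc A|,|\mc B|\}}}.
\]
\end{theorem}

\begin{corollary}
If $|\mc A|,|\mc B|\ge(\log H)^{25}$, then the mean of $C_E$ over $\mc C(\mc A,\mc B)$ tends to $C$ as $H\to\infty$.
\end{corollary}

For instance, $\mc A$ and $\mc B$ may be any intervals of length $(\log H)^{25}+1$ in $[-H,H]\cap\Z$. The proof also shows that almost all curves in such a family are Serre curves (see Section \ref{serrecurves}). We do not know whether the power of $\log H$ can be removed, or whether the square root is optimal for general sets.

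For boxes we can evaluate the moments. Put
\[
\LL=\log(AB),\qquad M=\min\{A,B^{2/3}\},\qquad R=\sqrt A+\sqrt B,
\]
and let $W\asymp M\log(2+B^2/A^3)$ be the area of
\[
\mc R=\{(\xi,\eta)\in\mathbb R^2:\ |3\xi\eta|\le A,\ |\xi^3-\eta^3|\le B\}.
\]
Let $\mathfrak c=\prod_p(1-1/p)^2(1+2/p)$. Let $\theta=\frac1{235}$ in the cyclicity case and $\theta=\frac19$ in the Koblitz case. In the Lang--Trotter case let $\theta=\frac15,-\frac1{10},-\frac13,\frac16$ according as $\gcd(r,6)=1,2,3,6$.

\begin{theorem}\label{box}
For all $A,B\ge2$, $k\ge1$ and $\ve>0$,
\begin{equation}\label{serresum}
\sum_{\substack{E\in\mc C(A,B)\\E\text{ Serre}}}|C_E-C|^k
=\frac{\mathfrak c}{12}|\theta C|^k\,W\log B\log\frac{M^3}B+O\bigl(W\LL^{5/3}+(AB)^\ve R\bigr).
\end{equation}
Moreover, with constants $C^{(1728)}$, $C^{(0)}$, $C^{\rm tors}$ defined in Section \ref{constants},
\begin{multline}\label{nonserresum}
\sum_{\substack{E\in\mc C(A,B)\\E\text{ not Serre}}}|C_E-C|^k
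=2A|C^{(1728)}-C|^k+2B|C^{(0)}-C|^k\\
+N^{\rm tors}|C^{\rm tors}-C|^k+O\bigl(W\LL+(AB)^\ve R\bigr),
\end{multline}
where $N^{\rm tors}$ counts the curves in the box with $ab\ne0$ and a rational point of order $2$.
\end{theorem}

If $A^{3/4+\delta}\le B\le A^{2-\delta}$ for a fixed $\delta>0$, the main term of \eqref{serresum} dominates both error terms. It is then a secondary term of the full moment. Counting integer roots of the cubic gives $N^{\rm tors}\ll B\log\min\{A,B\}$, so in every box the right side of \eqref{jones} may be replaced unconditionally by $\log\min\{A,B\}/\min\{A,B\}$.

The term \eqref{serresum} comes from the few curves whose $2$-division field is the Galois closure of a pure cubic field. For moments of small order, typical curves take over. Let $w=1$ for $C_{E,0}$, $w=2$ for $C_{E,r}$ with $r\ne0$, $w=3$ for $C_{E,\rm prime}$ and $w=4$ for $C_{E,\rm cyclic}$.

\begin{theorem}\label{small}
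Let $A=X^2$ and $B=X^3$. Then \eqref{serresum} holds for every real $k>1/(2w)$. For $0<k<1/(2w)$ there is a constant $\gamma_k>0$, given by \eqref{gamma}, such that
\[
\sum_{\substack{E\in\mc C(A,B)\\E\text{ Serre}}}|C_E-C|^k\sim\gamma_kX^{5-6wk}\qquad(X\to\infty).
\]
\end{theorem}

We do not treat the boundary value $k=1/(2w)$.

The sieve behind Theorem \ref{main} combines the ideas of Gallagher's larger sieve \cite{gallagher} and Heath-Brown's square sieve \cite{hb}. The larger sieve was combined with bilinear character sums by Gyarmati \cite{gyarmati}, and character sums were applied to curves with parameters in product sets in \cite{bssv}. The families in \eqref{nonserresum} are those that dominate the counts by height of Grant \cite{grant} and Radhakrishnan \cite{rad}. Elliptic curves were counted through cubic fields in \cite{ssw}, and the extra logarithm attached to pure cubic fields is familiar from \cite{cm}.

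\section{The constants}\label{constants}

Let $G_E\subseteq GL_2(\hat\Z)$ be the image of Galois acting on the torsion of $E$, and let $G_m(E)$ be its reduction modulo $m$. We call $G_m(E)$ \emph{full} if it equals $GL_2(\Z/m\Z)$. Recall that $\det G_E=\hat\Z^\times$. In the three cases define $\phi_{\ell,n}(g)$ to be, respectively,
\[
\ell^n\,\mathbf 1(\tr g\equiv r\bmod\ell^n),\qquad
\frac\ell{\ell-1}\mathbf 1(\ell\nmid\det(1-g)),\qquad
\mathbf 1(g\not\equiv1\bmod\ell).
\]
Put $\phi_n=\prod_{\ell\le n}\phi_{\ell,n}$ and $C(G)=c_\infty\lim_n\int_G\phi_n$, using Haar probability measure. In the Lang--Trotter case $c_\infty=2/\pi$ for open $G$ and $c_\infty=1/\pi$ for CM groups; otherwise $c_\infty=1$. Then $C_E=C(G_E)$ and $C=C(GL_2(\hat\Z))$; see \cite{jones,bj,zywinakob}.

If $G$ is the common kernel of a finite group $\Xi$ of characters of a product $\prod_\ell\Gamma_\ell$, then for large $n$
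\begin{equation}\label{fourier}
\int_G\phi_n=\sum_{\chi\in\Xi}\ \prod_{\ell\le n}\int_{\Gamma_\ell}\chi_\ell\,\phi_{\ell,n}.
\end{equation}

\subsection{The CM case}

For $\mc O=\Z[\zeta_3]$ and $\mc O=\Z[i]$ respectively, let $C^{(0)}$ and $C^{(1728)}$ be the constant of the group of automorphisms of $\hat{\mc O}\simeq\hat\Z^2$ generated by $\hat{\mc O}^\times$ and conjugation. In the Lang--Trotter case with $r=0$ we set both equal to $C$, and the next lemma is trivial.

\begin{lemma}\label{cm}
We have $C_E\ll1$ for CM curves. Moreover,
\[
\sum_{0<|b|\le B}|C_{E_{0,b}}-C^{(0)}|\ll B^{1/2+\ve},\qquad
\sum_{0<|a|\le A}|C_{E_{a,0}}-C^{(1728)}|\ll A^{1/2+\ve}.
\]
\end{lemma}

\begin{proof}
Let $E$ have CM by $\mc O$, one of thirteen orders. The group $G^+=G_E\cap\hat{\mc O}^\times$ has index $2$ in $G_E$ and index at most $6$ in $\hat{\mc O}^\times$. Elements of $G_E\setminus G^+$ have trace zero, and so $\det(1-g)$ is even. They contribute only to the cyclicity constant, through the proportion of them that act nontrivially on $E[2]$. This proportion is $1$ for $E_{0,b}$, and is $1/2$ for $E_{a,0}$ unless $|a|$ is a square. The groups defining $C^{(0)}$ and $C^{(1728)}$ have the same proportions.

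The mean of $\phi_{\ell,n}$ on $\mc O_\ell^\times$ is eventually constant in $n$. For large $\ell$ it is independent of $n$ and equals $1+O(\ell^{-2})$, or $1-(\frac{\operatorname{disc}\mc O}\ell)/\ell+O(\ell^{-2})$ in the Koblitz case. The product converges, so $C_E\ll1$.

Now let $(z,\nu)=(b,6)$ or $(a,4)$. By the formulas for Frobenius in \cite[Ch.~18]{ir} and reciprocity, $G^+$ is the kernel of a character $\chi$ of order $\nu$, whose component at $\ell\ge5$ is the $\pm v_\ell(z)$-th power of the $\nu$-th power residue symbol modulo $\ell$. That symbol has order $\nu$ and is trivial on $\Z_\ell^\times$.

If $\chi_\ell^i\ne1$, then $\int\chi_\ell^i\phi_{\ell,n}\ll1/\ell$. In the Lang--Trotter case with $\ell\nmid r$, this holds because the units of trace $r$ represent each class of $(\mc O/\ell)^\times/\F_\ell^\times$ once, with one exception. In the other cases $\phi_{\ell,n}$ is constant outside a set of measure $O(1/\ell)$. Hence \eqref{fourier} gives, for some $c$,
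\[
|C_E-C^{(j(E))}|\ll\sum_{h=2,3}\ \prod_{\ell\ge5,\ h\nmid v_\ell(z)}\frac c\ell .
\]
Each product is multiplicative in $|z|$, and its Dirichlet series converges at $1/2+\ve$. The lemma follows.
\end{proof}

\subsection{The non-CM case}

Since $\phi_n\ge0$, we have $C_E\le C\cdot[GL_2(\hat\Z):G_E]$. We use the following known results for non-CM curves.

\begin{theorem}\label{known}
\begin{enumerate}
\item[(i)] {\rm(Furio \cite{furio})} If $a,b$ have height at most $H$, where $H\ge3$, then $[GL_2(\hat\Z):G_{E_{a,b}}]\ll(\log H)^{3+\ve}$.
\item[(ii)] {\rm(Zywina \cite[Theorem 1.3, Corollary 2.3]{zywinaind})} If $G_\ell(E)$ is full for all primes $\ell>\ell_0$, then $[GL_2(\hat\Z):G_E]\ll_{\ell_0}1$.
\item[(iii)] {\rm(Mazur \cite{mazur})} For $\ell>163$ the group $G_\ell(E)$ is irreducible. By Dickson's classification it is therefore full, or of order prime to $\ell$ and index $\gg\ell^2$.
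\end{enumerate}
\end{theorem}

Part (i) with a larger exponent is due to Lombardo \cite{lombardo}; using his bound would change only the power of $\log H$ in our results.

Let $\Gamma\subset GL_2(\hat\Z)$ consist of the matrices with even lower left entry, and put $C^{\rm tors}=C(\Gamma)$. This equals $\frac32C$ in the Lang--Trotter case with $r$ even, $\frac35C$ in the cyclicity case, and $0$ otherwise.

After recalling Serre curves in Section \ref{serrecurves}, we prove Theorem \ref{main} in Section \ref{products}. Sections \ref{overserre} and \ref{overnonserre} are independent of Section \ref{products} and prove Theorems \ref{box} and \ref{small}.

\section{Serre curves}\label{serrecurves}

Write $z_{sf}$ for the squarefree integer in the square class of $z\in\Q^\times$. Put $\Delta=-4a^3-27b^2$ and $d=\Delta_{sf}$. Let $\chi_d$ be the character of $\hat\Z^\times$ attached to $\Q(\sqrt d)$, and let $\sgn$ be the sign character of $GL_2(\F_2)\simeq S_3$. The character $\sgn\cdot(\chi_d\circ\det)$ is trivial on $G_E$.

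\begin{definition}
We call $E$ a \emph{Serre curve} if $G_E$ is the whole kernel of this character.
\end{definition}

For a Serre curve, \eqref{fourier} gives the formula of Jones \cite{jones},
\begin{equation}\label{serreconst}
C_E=C\Bigl(1+\kappa_2(d)\prod_{\ell\mid d,\ \ell>2}\kappa_\ell\Bigr).
\end{equation}
Here $\kappa_2(d)\in[-1,1]$ depends only on the class of $d$ in $\Q_2^\times/\Q_2^{\times2}$. The values we need are as follows.
\[
\begin{array}{l|c|c}
&\kappa_\ell&\kappa_2(d)\text{ for }d\equiv1\ (4)\\ \hline
C_{E,r},\ \ell\mid r&(\frac{-1}\ell)/\ell&1\ (r\text{ odd}),\ -1/2\ (r\text{ even})\\
C_{E,r},\ \ell\nmid r&-(\frac{-1}\ell)/(\ell^2-\ell-1)&1\ (r\text{ odd}),\ -1/2\ (r\text{ even})\\
C_{E,\rm prime}&1/(\ell^3-2\ell^2-\ell+3)&1\\
C_{E,\rm cyclic}&-1/(|GL_2(\F_\ell)|-1)&-1/5
\end{array}
\]
In particular $C_E-C\ll\min\{|d|^{-1},|d|^{-w+\ve}\}$, and $C_E-C=\theta C$ when $d=-3$.

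Write $G^{[6]}$ for the projection of a group $G$ to $GL_2(\Z_2)\times GL_2(\Z_3)$. The next lemma is a version of criteria in \cite{jonessc,mr}.

\begin{lemma}\label{images}
Suppose that $G_\ell(E)$ is full for all primes $\ell\ge5$.
\begin{enumerate}
\item[(i)] If $G_8(E)$ and $G_9(E)$ are full and $d\nmid6$, then $E$ is a Serre curve.
\item[(ii)] If $d=-3$ and $G_E^{[6]}$ has index $2$, then $E$ is a Serre curve.
\item[(iii)] Suppose that $G_E^{[6]}=\Gamma^{[6]}$ in some basis. Let $t$ be the rational root of $x^3+ax+b$, and put $\beta=a+3t^2$, $\beta'=-4a-3t^2$. Then
\[
C_E-C^{\rm tors}\ll|\beta_{sf}|^{-1}+|\beta'_{sf}|^{-1}+|(\beta\beta')_{sf}|^{-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The projection of $G_E$ to the primes $\ell\ge5$ contains the perfect group $\prod_{\ell\ge5}SL_2(\Z_\ell)$ \cite[IV, 3.4]{serre}. As $G_E^{[6]}$ is prosolvable, $G_E$ itself contains this group. Hence
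\[
[G_E,G_E]=[G_E^{[6]},G_E^{[6]}]\times\prod_{\ell\ge5}SL_2(\Z_\ell).
\]
Since the determinant is surjective, indices may be computed inside $SL_2(\hat\Z)$.

Conjugation by $\operatorname{diag}(1,-1)$ inverts $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $U=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. The conjugates of $T$ generate $SL_2(\Z)$. So the commutator subgroup of $GL_2(\Z_2)$ has index $2$ in $SL_2(\Z_2)$, and $[GL_2(\Z_3),SL_2(\Z_3)]=SL_2(\Z_3)$.

In (i), the $2$-adic and $3$-adic representations are surjective. The fields they cut out are prosolvable, with maximal abelian subfields $\Q(\mu_{2^\infty},\sqrt d)$ and $\Q(\mu_{3^\infty})$. These subfields meet in $\Q$, so $G_E^{[6]}$ is the whole product. Thus in both (i) and (ii), $G_E^{[6]}$ contains $SL_2(\Z_3)$ and surjects onto each factor. It follows that $[G_E,G_E]$ has index $2$ in $SL_2(\hat\Z)$, as required.

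In (iii), $T$ and $U$ generate $\Gamma_0(2)$, so $[\Gamma:G_E]\le4$. The parities of the upper right entry and of half the lower left entry define characters $\psi',\psi$ of $\Gamma$, which are independent on $\Gamma\cap SL_2(\hat\Z)$. They describe the action on the $2$-torsion of $E$ and of the $2$-isogenous curve, whose fields are $\Q(\sqrt{\beta'})$ and $\Q(\sqrt\beta)$. So $G_E$ is the common kernel of $\psi\cdot(\chi_{\beta_{sf}}\circ\det)$ and $\psi'\cdot(\chi_{\beta'_{sf}}\circ\det)$. Now use \eqref{fourier} and $|\kappa_\ell|\le1/\ell$.
\end{proof}

\section{The average over product sets}\label{products}

Let $\mc A,\mc B,H$ be as in Theorem \ref{main}, and put $n=\min\{|\mc A|,|\mc B|\}$.

\subsection{A bilinear sieve}

Fix $m\ge2$. Let $G=GL_2(\Z/m\Z)/\{\pm1\}$, and let $S$ be the image of $SL_2(\Z/m\Z)$ in $G$. Call a class function $\psi:G\to[-1,1]$ \emph{balanced} if its sum over each coset of $S$ is zero. For $p\nmid6m$ and $a,b\in\F_p$ with $ab\Delta\ne0$, let $\sigma_p(a,b)$ be the class in $G$ of Frobenius acting on $E_{a,b}[m]$.

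\begin{lemma}\label{norm}
Let $\psi$ be balanced. For $a,b\in\F_p^\times$ put $K_p(a,b)=\psi(\sigma_p(a,b))$ if $\Delta\ne0$, and $K_p(a,b)=0$ otherwise. The matrix $K_p$ has operator norm $O(m^2\sqrt p)$.
\end{lemma}

\begin{proof}
A quadratic twist changes Frobenius only by a sign. So $\sigma_p(a,b)=\sigma(x)$ depends only on $x=a^3/b^2$, which is related to the $j$-invariant by $j=6912x/(4x+27)$. The classes $\sigma(x)$ are the Frobenius classes of a homomorphism to $G$ from the fundamental group of $V=\mathbb P^1_{\F_p}\setminus\{0,\infty,-27/4\}$. By Igusa \cite{igusa}, it is tamely ramified, its geometric image is $S$, and inertia at the cusp $x=-27/4$ is generated by a conjugate of $T$.

Let $\rho$ be an irreducible representation of $G$ that is nontrivial on $S$, and let $\chi$ be a character of $\F_p^\times$. We claim that the twist of $\rho$ by the Kummer character attached to $\chi$ has no geometric invariants. An invariant vector would span a line on which $S$ acts through a Kummer character. Such a character is unramified at the cusp, so it is trivial on the conjugates of $T$, and hence on $S$. But $\rho$ has no $S$-fixed vector, because $S$ is normal.

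Since $V$ has Euler characteristic $-1$ and the ramification is tame, the Riemann hypothesis for curves now gives
\[
\Bigl|\sum_{x\in V(\F_p)}\chi(x)\tr\rho(\sigma(x))\Bigr|\le\sqrt p\,\dim\rho .
\]
As $\psi$ is balanced, $\psi=\sum c_\rho\tr\rho$ involves only such $\rho$. By Cauchy--Schwarz, $\sum|c_\rho|\dim\rho\le|G|^{1/2}\le m^2$. Fourier inversion on $\F_p^\times$ therefore yields
\[
K_p(a,b)=\sum_\chi c'_\chi\,\chi(a)^3\chi(b)^{-2},\qquad|c'_\chi|\le\frac{m^2\sqrt p}{p-1}.
\]
The maps $\chi\mapsto\chi^3$ and $\chi\mapsto\chi^{-2}$ are at most three-to-one. Cauchy--Schwarz and Parseval's identity finish the proof.
\end{proof}

Call $p$ \emph{regular} for $(a,b)\in\Q^2$ if $p\nmid6m$ and $a$, $b$, $\Delta$ are $p$-adic units.

\begin{proposition}\label{sieve}
Fix an integer $m_0\ge1$ and $\delta>0$, and let a balanced function $\psi_p$ be given for each prime $p$. Consider the pairs $(a,b)\in\mc A\times\mc B$ with $ab\Delta\ne0$ such that $\psi_p(\sigma_p(a,b))\ge\delta$ for every regular $p\equiv1\bmod m_0$. Their proportion in $\mc A\times\mc B$ is $O_{m_0,\delta}(m^4n^{-1/2}\log H)$.
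\end{proposition}

\begin{proof}
We may assume that $m\le n$, and we have $n\ll H^2$. Put $P=c\sqrt n\log H$, with $c$ large in terms of $m_0$. Consider the primes $p\equiv1\bmod m_0$ in $(P,2P]$, and let $\Pi\asymp P/\log P$ be their number. A nonzero integer of size $H^{O(1)}$ is divisible by
\begin{equation}\label{few}
O(\log H/\log P)=O\bigl(\Pi/(c\sqrt n)\bigr)
\end{equation}
of them. Define $K_p(a,b)=\psi_p(\sigma_p(a,b))$ for regular $p$, and $K_p(a,b)=0$ otherwise. By \eqref{few}, each pair that we count satisfies $\sum_pK_p(a,b)\ge\delta\Pi/2$. So the number of pairs is
\[
\ll\frac{|\mc A||\mc B|}\Pi+\frac1{\Pi^2}\sum_{p\ne q}\Bigl|\sum_{a\in\mc A}\sum_{b\in\mc B}K_p(a,b)K_q(a,b)\Bigr|.
\]
For $x\in(\Z/pq\Z)^\times$, let $\alpha_{pq}(x)$ and $\beta_{pq}(x)$ count the elements of $\mc A$ and $\mc B$ that reduce to $x$. By the Chinese remainder theorem, the inner sum is the bilinear form of $K_p\otimes K_q$ at $(\alpha_{pq},\beta_{pq})$. By Lemma \ref{norm} it is $O(m^4P\|\alpha_{pq}\|_2\|\beta_{pq}\|_2)$.

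Applying \eqref{few} to the numerators of the nonzero differences $a-a'$, we get
\[
\sum_{p\ne q}\|\alpha_{pq}\|_2^2\ll\Pi^2|\mc A|+\frac{\Pi^2}n|\mc A|^2\ll\frac{\Pi^2}n|\mc A|^2,
\]
and likewise for $\mc B$. By Cauchy--Schwarz, the proportion is $O(1/\Pi+m^4P/n)$. This is the stated bound, since $\log P\ll\log H$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Pairs that are singular or have CM form a proportion $O(1/n)$, and they include those with $ab=0$. Also $|\mc C|\gg|\mc A||\mc B|$. By Lemma \ref{cm} we may discard these pairs.

First take $m=2$, $m_0=1$ and $\psi_p=(\frac dp)\sgn$. Since $\sgn\sigma_p(a,b)=(\frac\Delta p)$, Proposition \ref{sieve} shows, uniformly in $d$, that $\Delta_{sf}=d$ for a proportion $O(n^{-1/2}\log H)$ of the pairs. As $|d|\le H^{O(1)}$, the Serre curves contribute $O(n^{-1/2}\log^2H)$ to the mean, by \eqref{serreconst}.

Next let $m$ be $8$, $9$ or a prime $\ge5$. We claim that $G_m(E)$ fails to be full for a proportion $O(m^4n^{-1/2}\log H)$. For a conjugation-invariant set $\Omega\subseteq G$, the function
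\[
\psi(g)=\frac{|\Omega\cap gS|}{|S|}-\mathbf 1_\Omega(g)
\]
is balanced. Suppose that $G_m(E)$ is not full. Its image $\Sigma$ in $G$ is then proper, because $-1$ is a square in $GL_2(\Z/m\Z)$.

If $m$ is bounded, there are $O(1)$ choices of $\Sigma$. The group $S$ is transitive on $G/\Sigma$, so by Jordan's theorem it meets the set $\Omega$ of elements without a fixed point. The Frobenius classes of $E$ avoid $\Omega$, and we apply Proposition \ref{sieve} with $m_0=m$ and $\delta=1/|S|$.

If $m=\ell$ is a large prime, let $\Omega_\pm$ consist of the elements of projective order greater than $5$ with $\bigl(\frac{\tr^2-4\det}\ell\bigr)=\pm1$. Each of these sets fills a proportion $\frac12+O(1/\ell)$ of every coset of $S$. By Dickson's classification, $\Sigma$ misses one of them. We apply Proposition \ref{sieve} with $m_0=1$ and $\delta=1/4$. This proves the claim.

By Theorem \ref{known}(i) and (iii), $G_\ell(E)$ is full unless $\ell\ll(\log H)^{3/2+\ve}$. Summing over these $\ell$ and using Lemma \ref{images}(i), we see that non-Serre curves form a proportion $O(n^{-1/2}(\log H)^{17/2+5\ve})$. Each has $|C_E-C|^k\ll(\log H)^{3k+k\ve}$. Taking $\ve$ small proves Theorem \ref{main}.\hfill$\Box$

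\section{The average over Serre curves}\label{overserre}

From now on we work in the box $\mc C(A,B)$, and we put $\mc E=W\LL+(AB)^\ve R$. With $X$ running over powers of $2$, we have
\begin{equation}\label{W}
W\asymp\sum_X\min\{X^2,A,B/X\}\asymp\int_0^A\log(1+Bx^{-3/2})\,dx.
\end{equation}
Call a pair with $ab\ne0$ \emph{primitive} if no $\lambda>1$ satisfies $\lambda^2\mid a$ and $\lambda^3\mid b$. Every pair with $ab\ne0$ comes from a primitive pair in a box $\mc C(A/\lambda^2,B/\lambda^3)$. In that box $W$ and $M$ are divided by $\lambda^2$, and $R$ by at least $\lambda$. It will therefore suffice to prove our upper bounds for primitive pairs.

For a primitive pair, each exponent in $\gcd(a^3,b^2)$ is $0$, $2$, $3$ or $4$. Writing this gcd as $e^3f^2$, with $e$ squarefree and $f$ cubefree, we obtain
\begin{equation}\label{efuv}
\begin{gathered}
a=efu,\qquad b=e^2fv,\qquad\gcd(fu,ev)=1,\\
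\Delta_0:=4fu^3+27ev^2=-d'y^2,\qquad j=6912fu^3/\Delta_0,
\end{gathered}
\end{equation}
with $d'$ squarefree and $y\ge1$. Here $\Delta=-e^3f^2\Delta_0$, $\gcd(v,y)\mid2$ and $ed'\in\{d,4d\}$.

\subsection{Curves with a given value of $d$}

Let $N_d$ count the pairs in the box with $a\ne0$, $x^3+ax+b$ irreducible and $\Delta_{sf}=d$. Let $h_3(d)$ be the order of the $3$-torsion in the class group of $\Q(\sqrt d)$. By Davenport and Heilbronn \cite{dh}, $\sum_{|d|\le D}h_3(d)\ll D$. Put $L_d=\log(2|d|)$ for $d\ne-3$, and $L_{-3}=\LL$.

\begin{lemma}\label{Nd}
We have $N_d\ll h_3(d)|d|^\ve L_d\bigl(\sqrt A\,\LL^2+W\LL|d|^{-1/2}\bigr)$. If only pairs with $|a|>A_0$ are counted, where $A_0\ge B^{2/3}$, then $W$ may be replaced by $B/\sqrt{A_0}$.
\end{lemma}

\begin{proof}
We show that the primitive pairs with $f\le F_0$, and those with $f>F_0$, number respectively
\begin{align}
&O\bigl(h_3(d)L_d\LL\,(F_0+W|d|^{-1/2})\bigr),\label{I}\\
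&O\bigl(|d|^\ve L_d\LL\,(A/F_0+W|d|^{-1/2})\bigr).\label{II}
\end{align}
The first assertion follows by taking $F_0=\sqrt A$ and summing over $\lambda$.

We use the following fact. A plane convex set that is symmetric about the origin contains $O(\text{area}/\text{covolume})$ points of a lattice, unless these points are collinear.

Let $\varrho(n)=\prod_{p\mid n,\,p\ge5}\varrho_p$, where $\varrho_p=2$ if $(\frac{-3d}p)=1$ and $\varrho_p=0$ otherwise. For $n$ prime to $6$ we have $\varrho(n)\le\sum_{m\mid n}(\frac{-3d}m)$. Hence $\sum_{n\le x}\varrho(n)\ll L_dx$ for $x\le(AB)^{O(1)}$.

\emph{Proof of \eqref{I}.} A root $\alpha$ of the cubic generates a field $K$ of discriminant $d\mathfrak f^2$ or $4d\mathfrak f^2$. By Hasse's theory \cite{hasse}, $\mathfrak f$ is, up to a divisor of $18$, the product of the totally ramified primes $p\ge5$, and these satisfy $(\frac{-3d}p)=1$. Such a prime divides $\gcd(a,b)$ but not $d$, so it divides $f$. Thus $\mathfrak f\le18F_0$.

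The field $K$ corresponds to a cubic ring class character of conductor $\mathfrak f$ (a Dirichlet character if $d=1$). There are two choices for its restriction to the units at each $p\mid\mathfrak f$ with $p\ge5$, and $O(1)$ choices at $2$ and $3$. So there are $O(h_3(d)\varrho(\mathfrak f))$ fields with given $\mathfrak f$.

The root $\alpha$ is a primitive vector in the lattice of trace zero integers of $K$, which has covolume $\asymp\mathfrak f\sqrt{|d|}$. Write the conjugates of $\alpha$ as $\zeta_3^i\eta-\zeta_3^{-i}\xi$, with $\xi,\eta$ real if $d<0$, and $\xi=-\bar\eta$ if $d>0$. Then
\begin{equation}\label{cardano}
a=3\xi\eta,\qquad b=\xi^3-\eta^3.
\end{equation}
On factoring these forms, we see that the admissible points with $\max\{|\xi|,|\eta|\}\asymp X$ lie in $O(1)$ symmetric rectangles of area $O(\min\{X^2,A,B/X\})$. Here $1\ll X\ll R$. By \eqref{W}, each field gives $O(\LL+W/(\mathfrak f\sqrt{|d|}))$ pairs. Summing over the fields proves \eqref{I}.

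\emph{Proof of \eqref{II}.} There are $O(|d|^\ve)$ choices of $(e,d')$. Fix one, fix a range $F<f\le2F$, and fix $u$, so that $0<|u|\le A/(eF)$. The point $(v,y)$ determines $f$. As $v$ is prime to $u$, we have $y\equiv zv\bmod u^3$ for a solution $z$ of $d'z^2\equiv-27e\bmod u^3$. There are $O(\varrho(|u|))$ such $z$.

In the coordinates $x_1=\sqrt{27e}\,v$, $x_2=\sqrt{|d'|}\,y$, each $z$ defines a lattice of covolume $\asymp\sqrt{|d|}\,|u|^3$. Our points satisfy
\[
|x_1^2\pm x_2^2|\ll Q:=F|u|^3,\qquad|x_1|\ll V:=B/(e^{3/2}F).
\]
Splitting $|x_1|$ dyadically above $\sqrt Q$, we cover this region by $O(\LL)$ symmetric parallelograms of total area $O(Q\log(1+V/\sqrt Q))$. A line through the origin has $O(1)$ points with $\gcd(v,y)\mid2$. By partial summation and \eqref{W}, the count for this $F$ is
\[
\ll\sum_{u\le A/(eF)}\varrho(u)\Bigl(\LL+\frac F{\sqrt{|d|}}\log\bigl(1+B(eFu)^{-3/2}\bigr)\Bigr)
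\ll L_d\Bigl(\frac{A\LL}F+\frac W{\sqrt{|d|}}\Bigr).
\]
Summing over dyadic $F\ge F_0$ proves \eqref{II}.

If $|a|>A_0$, then $X\gg\sqrt{A_0}$ in the first count and $eF|u|\gg A_0$ in the second. In both counts $W$ becomes $O(B/\sqrt{A_0})$.
\end{proof}

\subsection{Pure cubic fields}

\begin{proposition}\label{pure}
We have
\[
N_{-3}=\frac{\mathfrak c}{12}W\log B\log\frac{M^3}B+O\bigl(W\LL^{5/3}+(AB)^\ve R\bigr).
\]
\end{proposition}

\begin{proof}
If $B>A^2$, then $W\ll R\LL$ and Lemma \ref{Nd} suffices. So let $B\le A^2$, and put $A_0=\LL^{2/3}B^{2/3}$. By Lemma \ref{Nd}, the pairs with $|a|>A_0$ fit in the error term. The part of $\mc R$ with $|3\xi\eta|>A_0$ has area $O(W\LL^{-1/3})$. We may therefore assume that $A\le A_0$.

The condition $d=-3$ means that $a=3a_1$ and $b^2+4a_1^3=z^2$ for integers $a_1$ and $z\ne0$. The integers $(z\pm b)/2$ have product $a_1^3$. So they can be written uniquely as $mn^2z_1^3$ and $m^2nz_2^3$, with $m,n\ge1$, $mn$ squarefree and $z_1z_2\ne0$. Then \eqref{cardano} holds with
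\[
\xi=(mn^2)^{1/3}z_1,\qquad\eta=(m^2n)^{1/3}z_2,
\]
and the cubic is irreducible exactly when $mn>1$. Allowing for the sign of $z$, we see that $2N_{-3}$ counts the quadruples $(m,n,z_1,z_2)$ with $mn>1$ and $(\xi,\eta)\in\mc R$.

Cut $\mc R$ into cells $X_1\le|\xi|<2X_1$, $X_2\le|\eta|<2X_2$, where $X_1,X_2\ge1$ are powers of $2$. Only $m,n$ with $mn^2<8X_1^3$ and $m^2n<8X_2^3$ contribute to a cell. Each such pair contributes
\[
\frac{\text{area of the cell}}{mn}+O\Bigl(\frac{X_1}{(mn^2)^{1/3}}+\frac{X_2}{(m^2n)^{1/3}}\Bigr).
\]
These errors sum to $O(X_1X_2\LL)$, which also covers the term $mn=1$. Nonempty cells have $X_1X_2\le A$ and $X_i\ll A^{1/2}+B^{1/3}$. Hence
\[
\sum X_1X_2\ll A\log(2+B^2/A^3)\ll W\LL^{2/3}.
\]

Let $\Psi(P,Q)$ be the area of $\{x_1,x_2\ge0:\ x_1+2x_2\le P,\ 2x_1+x_2\le Q\}$. For $P,Q\le O(\LL)$ it is Lipschitz with constant $O(\LL)$, and
\[
\sum_{mn^2\le\exp P,\ m^2n\le\exp Q}\frac{\mu^2(mn)}{mn}=\mathfrak c\,\Psi(P,Q)+O(\LL).
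\]
Without the factors $\mu^2(mn)$ and $\mathfrak c$, this is comparison with an integral. To insert them, write $\mu^2(mn)$ as the convolution, in two variables, of $1$ with a function $\nu$. The local factor of $\nu$ is $(1+x+y)(1-x)(1-y)$, which has no linear terms. So $\sum|\nu(m,n)|(mn)^{-2/3}$ converges and $\sum\nu(m,n)/(mn)=\mathfrak c$. We conclude that
\[
N_{-3}=\frac{\mathfrak c}2\iint_{\mc R}\Psi(3\log|\xi|,3\log|\eta|)\,d\xi\,d\eta+O(W\LL^{5/3}).
\]

Put $\Lambda=\frac32\log M$ and $\tau_0=\log B-\Lambda$, so that $0\le\tau_0\le\Lambda/3$. In each quadrant use the coordinates $x=|\xi\eta|$ and $\tau=\frac32\log|\xi/\eta|$. The measure is $\frac13dx\,d\tau$, and the arguments of $\Psi$ are $\frac32\log x\pm\tau$. The region $\mc R$ contains $\{3x\le M,\ |\tau|\le\tau_0\}$, and on $\mc R$ we have
\[
|\tau|\le\log(1+Bx^{-3/2})\le\tau_0+O(1+|\log(x/M)|).
\]
Let $\tau'$ be the point of $[-\tau_0,\tau_0]$ nearest to $\tau$. It follows that
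\[
\iint_{\mc R}\bigl(|\log(x/M)|+|\tau-\tau'|\bigr)\ll W,\qquad
\iint_{\mc R}3\tau'^2=\tau_0^2W+O(M\tau_0^2).
\]
Note that $M\tau_0^2\ll W\LL$. For $Q/2\le P\le2Q$ one has $\Psi(P,Q)=(4PQ-P^2-Q^2)/12$, so $\Psi(\Lambda+\tau',\Lambda-\tau')=(\Lambda^2-3\tau'^2)/6$. The integral of $\Psi$ is therefore $W(\Lambda^2-\tau_0^2)/6+O(W\LL)$. Finally, $\Lambda^2-\tau_0^2=\log B\log(M^3/B)$.
\end{proof}

\noindent\emph{Proof of \eqref{serresum}.} By \eqref{serreconst} and Lemma \ref{Nd}, the Serre curves with $d\ne-3$ contribute $\ll\sum_{d\ne-3}N_d/|d|\ll\mc E$. By Proposition \ref{exceptional} below, all but $O(\mc E)$ of the curves counted by $N_{-3}$ are Serre curves. Each of these contributes $|\theta C|^k$, and Proposition \ref{pure} completes the proof.\hfill$\Box$

\subsection{Moments of small order}

In this subsection $A=X^2$ and $B=X^3$.

\begin{lemma}\label{tail}
For $D\ge1$ and $Y=2+X^3/\sqrt D$, we have
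\[
\sum_{D/2<|d|\le D}N_d\ll X^2\sqrt D\,Y^\ve.
\]
\end{lemma}

\begin{proof}
It suffices to count primitive pairs. Note that $Y\ge X$ when $D\le X^4$. If $D\le X^2$, use \eqref{I} and \eqref{II} with $F_0=X$. If $D>X^2$, put $F_0=X^2/\sqrt D$. Pairs with $f\le F_0$ exist only when $D\le X^4$, and \eqref{I} handles them.

For the other pairs, \eqref{efuv} gives $efy\ll X^3/\sqrt D$. Thus $y\ll\min\{X,Y\}$, and there are $O(X^2Y^\ve)$ triples $(e,f,u)$. Fix a triple and $y$. The congruence $27ev^2\equiv-4fu^3\bmod y^2$, with $\gcd(fu,ev)=1$, confines $v$ to $O(Y^\ve)$ classes modulo $y^2$. The inequality $|\Delta_0|\le4Dy^2$ confines $v$ to two intervals of length $O(y\sqrt D)$. So there are $O(Y^\ve(1+\sqrt D/y))$ values of $v$. The sum over $y$ is $O(Y^{2\ve}(X+\sqrt D))$, and $X<\sqrt D$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{small}.} Put $s=wk$, and suppose first that $s>1/2$. Use Lemma \ref{Nd} for $|d|\le X$ and Lemma \ref{tail} for $|d|>X$. This gives $\sum_{d\ne-3}N_d|d|^{-s+\ve}\ll X^2\LL$, and the proof of \eqref{serresum} goes through.

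Now let $s<1/2$. Give the Serre curves in the box the uniform probability measure; by Section \ref{overnonserre} there are $(4+o(1))X^5$ of them. Let $\kappa_2^*=\kappa_2(\Delta)$. For odd $\ell$ let $\kappa_\ell^*$ be $\kappa_\ell$ or $1$ according as $v_\ell(\Delta)$ is odd or even. Put $g_\ell=|\Delta|_\ell^{-s}|\kappa_\ell^*|^k$. By \eqref{serreconst} and the product formula,
\[
Z_X:=X^{6s}|C_E/C-1|^k=|\Delta/X^6|^{-s}\prod_\ell g_\ell .
\]
For odd $\ell$ we have $g_\ell=1$ if $\ell\nmid\Delta$, and $g_\ell=1+O(1/\ell)$ if $\ell\,\|\,\Delta$. Also $Z_X\ll(X^6/|d|)^s\exp(c\sum_{\ell\mid\Delta}1/\ell)$ for some $c$.

Primes above $\log X$ contribute $o(1)$ to $\sum_{\ell\mid\Delta}1/\ell$. The smaller primes have product at most $X^2$, and each divides $\Delta$ for a proportion $1/\ell$ of residue pairs. So the exponential factor has bounded moments of all orders, and $\sum_{\ell\mid\Delta,\,\ell>z}1/\ell$ has mean $O(1/z)+o(1)$. By Lemma \ref{tail}, $X^6/|d|$ has bounded moments of every order below $1/2$. H\"older's inequality now shows that the $Z_X$ are uniformly integrable.

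By Lemma \ref{tail} again, the probability that $\ell^2\mid\Delta$ for some $\ell>z$ is $O(z^{-1/2})$. Hence $\prod_{\ell>z}g_\ell\to1$ in probability as $X$, and then $z$, tend to infinity. The points $(a/X^2,b/X^3,a,b)$ equidistribute in $[-1,1]^2\times\hat\Z^2$. On $\hat\Z^2$ the product $\prod g_\ell$ converges almost everywhere, since $\ell^2\mid\Delta$ has measure $O(\ell^{-2})$. So $Z_X$ converges in distribution, and by uniform integrability its mean converges to the mean of the limit. This proves the theorem with
\begin{equation}\label{gamma}
\gamma_k=C^k\iint_{[-1,1]^2}\frac{dx\,dy}{|4x^3+27y^2|^{wk}}\cdot\int_{\hat\Z^2}\prod_\ell g_\ell ,
\end{equation}
which is finite, and is positive because $\kappa_2(1)\ne0$.\hfill$\Box$

\section{The average over non-Serre curves}\label{overnonserre}

Let $\mc X$ be the set of curves in the box with $ab\ne0$ that are neither Serre curves nor covered by Lemma \ref{images}(iii).

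\begin{proposition}\label{exceptional}
For each $k\ge0$ we have $\sum_{E\in\mc X}(1+C_E)^k\ll\mc E$.
\end{proposition}

The proof uses Lemma \ref{Nd} and three further counts. For fixed $0<\vartheta\le1$ we have $(AB)^\ve R^\vartheta M^{1-\vartheta}\le M+(AB)^{\ve/\vartheta}R$, so terms of this shape are acceptable. As $M\le R^{4/3}$, they include $(AB)^\ve M^{9/10}$.

\begin{lemma}\label{large}
If $\ell_0$ is large in terms of $\ve$, then $O((AB)^\ve(R+M^{9/10}))$ non-CM curves in the box have $G_\ell(E)$ not full for some $\ell>\ell_0$.
\end{lemma}

\begin{proof}
Such a group has order prime to $\ell$. By the theory of the Tate curve, the denominator of $j$ is then an $\ell$-th power. In \eqref{efuv}, $\Delta_0$ is thus a bounded multiple of an $\ell$-th power, and it takes $O((AB)^\ve)$ values. Fix $\Delta_0$ and put $Z=M^{3/5}$.

By \cite[Theorem 1]{bhb}, an irreducible integral cubic containing the monomials $u^3$ and $v^2$ has $O((P_1P_2)^\ve\min\{P_1^{1/2},P_2^{1/3}\})$ integer zeros with $|u|\le P_1$, $|v|\le P_2$, uniformly in its coefficients and in $P_1,P_2\ge1$. So the pairs with $ef\le Z$ number
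\[
\ll(AB)^\ve\sum_{ef\le Z}M^{1/2}(ef)^{-1/3}\ll(AB)^{2\ve}M^{9/10}.
\]
If $ef>Z$, then $|v|\le B/(eZ)$ and $|27ev^2-\Delta_0|\le4A^3/(eZ^2)$. For each $e\le\sqrt B$ this leaves $O(1+M^{3/2}/(eZ))$ values of $v$, and these determine $f$ and $u$. The total is $O(R+M^{9/10}\LL)$.
\end{proof}

\begin{lemma}\label{three}
There are $O(R+W\LL)$ curves in the box with $a\ne0$ and a rational $3$-isogeny.
\end{lemma}

\begin{proof}
The polynomial $3x^4+6ax^2+12bx-a^2$ has a rational root $x$. This root is an integer dividing $a^2$, and $x\ll R$. Write $x=gh^2$ with $g$ squarefree and $h\ge1$. Then $a=ghz$ for an integer $z$, and $12b=g(z^2-6gh^3z-3g^2h^6)$. The quadratic in $z$ has roots $(3\pm2\sqrt3)gh^3$. So the number of $z$ is
\[
O\bigl(1+|g|^{-1/2}\Phi(|g|^{1/2}h)\bigr),\qquad\Phi(y)=\min\{\sqrt B,\,A/y,\,B/y^3\}.
\]
The function $\Phi$ is decreasing, with integral $O(W)$ over $(0,\infty)$. Now sum over $h$ and $g$.
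\end{proof}

\begin{lemma}\label{modular}
There are $O(\mc E)$ curves in the box with $ab\ne0$ whose $j$-invariant comes from a rational point of a fixed modular curve of degree at least $6$ over the $j$-line. The same holds for $j$-invariants of the forms
\begin{equation}\label{jmaps}
t^3,\qquad-4t^3(t+8),\qquad t^3(t^2+5t+40)\qquad(t\in\Q).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{efuv}, each $j$ gives at most two primitive pairs. A curve of positive genus has $\LL^{O(1)}$ rational points of the relevant height, by the Mordell--Weil theorem. So suppose that $j=J(t)$, where $J$ has degree $n$ and $t=p/q$ is in lowest terms, of height $\asymp T$. Restrict to $X\le\max\{|a|^{1/2},|b|^{1/3}\}<2X$, so that $X\le R$. The height of $j$ is $\asymp\max\{f|u|^3,ev^2\}$, whence
\begin{equation}\label{heights}
T^ne^3f^2\asymp X^6.
\end{equation}
Put $\delta=\min\{1,A/X^2,B/X^3\}$, so that $X^2\delta\le M$. If $X>2B^{1/3}$, then $j-1728\ll\delta^2$; we call this the \emph{thin} case. If $X>2A^{1/2}$, then $j\ll\delta^3$. The ramification indices of $J$ over $1728$ and $0$ are at most $2$ and $3$. So $t$ always lies in $O(1)$ arcs of $\mathbb P^1(\mathbb R)$ of length $O(\delta)$, and the number of $t$ of height $O(T)$ is
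\begin{equation}\label{arcs}
O(1+T^2\delta).
\end{equation}
If $n\ge6$, then $T\ll X$, and the sum over dyadic $X$ is $O(\LL+W)$ by \eqref{W}.

For \eqref{jmaps} we fix dyadic $X,T$ and suppress factors $(AB)^\ve$. Up to factors from a finite set, the numerators of $j$ and $j-1728$ are $fu^3$ and $ev^2$. We use the standard bound $O(Z^\ve)$ for the number of solutions $|x|,|y|\le Z$ of $c_1x^2+c_2y^2=c_3$, where the $c_i$ are integers with $0<|c_i|\le Z$.

\emph{The case $n=3$.} Write $h=p-12q=s_1z_1^2$ and $p^2+12pq+144q^2=s_2z_2^2$, with $s_i$ squarefree. Then $|s_1|s_2\ll e\ll X^2/T$. Also $0<|h|\ll T\delta_1^2$, where $\delta_1=\delta$ in the thin case and $\delta_1=1$ otherwise. Since $4s_2z_2^2-3(p+12q)^2=h^2$, it is enough to count the pairs $(h,s_2)$. Their number is
\[
\ll\sum_{|s_1|s_2\ll X^2/T}\delta_1\sqrt{T/|s_1|}\ll\delta_1X^2T^{-1/2}.
\]
Combining this with \eqref{arcs} gives $O(1+(\delta_1X^2)^{4/5}\delta^{1/5})$. This is $O(M^{4/5})$ in the thin case and $O(R^{4/5}M^{1/5})$ otherwise.

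\emph{The case $n=4$.} Here $j-1728=-4(t+6)^2(t^2-4t+12)$. So $p^2-4pq+12q^2=sz^2$ with $s\ll S:=\min\{T^2,X^2T^{-4/3}\}$. Outside the thin case, the number of possible values of this definite form is $\ll T\sqrt S\ll X^{3/2}\ll R$. In the thin case, $h=p+6q$ satisfies $0<|h|\ll T\delta$ and $9sz^2-8(9q-h)^2=h^2$. The count is then $\ll TS\delta\ll X^{9/5}\delta\le M^{9/10}$.

\emph{The case $n=5$.} Here $p^2+5pq+40q^2=cz^3$ with $c\ll f\ll X^3T^{-5/2}$. This definite form thus takes $O(X^2/T)$ values. Combining this with \eqref{arcs} gives $O(1+X^{4/3}\delta^{1/3})=O(R^{2/3}M^{1/3})$.
\end{proof}

\noindent\emph{Proof of Proposition \ref{exceptional}.} There are $O(\sqrt A)$ CM curves with $ab\ne0$, and their constants are bounded. The curves of Lemma \ref{large} contribute $O(\mc E)$, by Theorem \ref{known}(i). The remaining curves have $C_E\ll1$ by Theorem \ref{known}(ii), so we need only count them.

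If $G_\ell(E)$ is not full for some $5\le\ell\le\ell_0$, then $\pm G_\ell(E)$ has index at least $6$, unless $\ell=5$ and its projective image lies in $S_4$. In that case $j$ has the third form in \eqref{jmaps} \cite{zywinamod}. Either way Lemma \ref{modular} applies. So assume that $G_\ell(E)$ is full for all $\ell\ge5$.

An open subgroup of $GL_2(\Z_2)\times GL_2(\Z_3)$ has finitely many maximal open subgroups \cite[\S10.6]{serremw}. If the cubic is reducible, then $G_E^{[6]}$ lies in a maximal open subgroup of $\Gamma^{[6]}$. That subgroup has index at least $6$ in the full group, and it contains $-1=(UT^{-1})^2$. So Lemma \ref{modular} applies.

Suppose now that the cubic is irreducible. Lemma \ref{Nd} disposes of the values $d\mid6$ other than $-3$. For $d\ne\pm1,\pm2$, the group $G_8(E)$ is full unless $j=-4t^3(t+8)$ \cite{dd}. The group $G_3(E)$ is full unless $E$ has a $3$-isogeny or $j$ is a cube. If $G_3(E)$ is full and $G_9(E)$ is not, then $E$ gives a point on a modular curve of degree $27$ \cite{elkies}. Lemmas \ref{three} and \ref{modular} cover all these cases.

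By Lemma \ref{images}, it remains to treat $d=-3$, with $G_E^{[6]}$ surjecting onto both factors and lying in a maximal open subgroup $\Sigma$ of the index two kernel. By Goursat's lemma, the index of $\Sigma$ in the full group is the order of a quotient of $GL_2(\Z_3)$. It cannot be $4$, since the abelianization of $GL_2(\Z_3)$ is $\Z_3^\times$. So the index is at least $6$, and $-1\in\Sigma$ by maximality. Lemma \ref{modular} applies once more.\hfill$\Box$

\medskip
\noindent\emph{Proof of \eqref{nonserresum}.} Lemma \ref{cm} gives the terms coming from $ab=0$, and Proposition \ref{exceptional} removes $\mc X$. It remains to show that the error in Lemma \ref{images}(iii) sums to $O(\mc E)$.

The root $t$ is a nonzero integer with $t\ll R$, and $b=-t(a+t^2)$. So for given $t$, the integer $a$ lies in the interval $I_t$ defined by $|a|\le A$ and $|a+t^2|\le B/|t|$. Write $\beta=\pm gny^2$, with $gn$ squarefree, $g\mid6t$ and $\gcd(n,6t)=1$. Since $4\beta+\beta'=9t^2$, the integer $n$ divides both $\beta_{sf}$ and $(\beta\beta')_{sf}$. It thus suffices to bound $\sum1/n$, together with the same sum for $\beta'$, which is treated identically.

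Given $t,g,n$, there are $O(1+(gn)^{-1/2}J_t)$ values of $y$, where $J_t=\int_{I_t}|\beta|^{-1/2}da$. Hence
\[
\sum\frac1n\ll(AB)^\ve R+\sum_tJ_t\sum_{g\mid t}g^{-1/2}.
\]
For $|t|\le3\sqrt M$ we use $J_t\ll\min\{A,B/|t|\}^{1/2}$. For $|t|>3\sqrt M$ we have $|\beta|\asymp|\beta'|\asymp t^2$ on $I_t$, so $J_t\ll\min\{A/|t|,B/t^2\}$. The divisor sum has bounded mean, and partial summation bounds the sum over $t$ by $O(W)$. This proves \eqref{nonserresum} and completes the proof of Theorem \ref{box}.\hfill$\Box$

\end{document}
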